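\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\via}{via}
\DeclareMathOperator{\ltp}{ltp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\WR}{WReach}
\DeclareMathOperator{\wcol}{wcol}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\title{Fine-grained Meta-Theorems for All Subgraph-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-Order (FO) model checking is fixed-parameter tractable on every nowhere
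dense class of graphs, but its dependence on the formula varies widely: it is
single-exponential for bounded vertex integrity and non-elementary for trees.
Tight bounds have so far been obtained one class at a time. We show that, for
colored graphs from any subgraph-closed class, this dependence is governed by a
single quantity. Let $g_p(G)$ be the largest $N$ such that formulas of length
$p$ define an $N\times N$ grid in a colored subgraph of $G$ with at most $N^p$
vertices. We give one algorithm which, for sentences of length $q$ and a
suitable $p=q^{O(1)}$, runs in time (i) $2^{2^p(\log g_p(G))^{1+1/q}}n^{O(1)}$
if $g_p(G)$ is at most a tower of height $q$; (ii)
$2^{(\log g_p(G))^{2^p}}n^{O(1)}$ on all graphs.

Conversely, under a non-uniform version of the ETH, an algorithm with running
time $f(|\phi|)n^{O(1)}$ on a subgraph-closed class $\CC$ must have
$f(p^6)\ge g_p(\CC)$ for large $p$. This determines the exact height of the
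tower of exponentials for every subgraph-closed class. The height is one
precisely when vertex integrity is bounded. On every other class that admits an
algorithm with elementary dependence $f$, our algorithm has dependence
$2^{(\log f(|\phi|^{O(1)}))^{1+o(1)}}$.
\end{abstract}

\section{Introduction}

The model checking problem for First-Order (FO) logic asks whether a given
graph $G$ satisfies a given sentence $\phi$. An algorithm for it solves all
FO-expressible problems at once, and so a great deal of work has gone into
finding the classes of graphs on which it can be solved in time
$f(|\phi|)n^{O(1)}$. The existence of such an $f$ is now well understood. Under
standard assumptions, the tractable subgraph-closed classes are the nowhere
dense ones \cite{GKS17}, and the tractable hereditary classes are the
monadically dependent ones \cite{DMT26}.

Much less is known about how large $f$ has to be. Frick and Grohe \cite{FG04}
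showed that it is non-elementary on trees, triple-exponential on graphs of
degree three, and double-exponential on graphs of degree two. Their work
prompted a search for ``fine-grained'' meta-theorems, and bounds on $f$ are now
available for vertex cover \cite{Lampis12}, vertex integrity \cite{LM24},
tree-depth \cite{GH15} and pathwidth \cite{Lampis23}. The most general result
of this type is due to Gajarsk\'y, Pilipczuk, Soko\l{}owski, Stamoulis and
Toru\'nczyk \cite{GPSST24}, who almost characterized the subgraph-closed
classes for which $f$ can be elementary. The underlying question has remained
open: given a class, what is the best possible $f$?

The case of vertex integrity suggests where to look. Lampis and Mitsou
\cite{LM24} solve the problem on graphs of vertex integrity $k$ by observing
that there are only $2^{O(k^2)}$ kinds of components. They obtain a matching
lower bound by using these components as names for the vertices of an arbitrary
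graph of order $2^{\Theta(k^2)}$. Thus the number of objects that the algorithm
must tell apart agrees with the order of the graphs that a short formula can
encode. In this paper we show that this agreement is a general phenomenon.

\subparagraph*{Our results} We work with vertex-colored graphs whose underlying
graph belongs to a subgraph-closed (\emph{monotone}) class $\CC$. The
\emph{grid number} $g_p(G)$ is the largest $N$ such that, in some colored
subgraph of $G$ with at most $N^p$ vertices, two formulas of length at most $p$
arrange $N^2$ vertices into $N$ rows and $N$ columns. One more color then
encodes any graph of order $N$. Let $g_p(\CC)$ be the supremum over $\CC$.

We give an algorithm, the same for all graphs, whose running time is bounded in
terms of the grid number (Theorem~\ref{thm:alg}). We also give a lower bound in
terms of the grid number, which holds for every monotone class under the
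non-uniform ETH (Theorem~\ref{thm:lower}). Together they yield the following
(Theorem~\ref{thm:class}).

\begin{enumerate}
\item For every $h\ge1$, model checking on $\CC$ has $h$-fold exponential
dependence on $|\phi|^{O(1)}$ if and only if $g_p(\CC)$ is at most $h$-fold
exponential in $p^{O(1)}$. The same equivalence holds for towers of polynomial
height.

\item The dependence is single-exponential if and only if $\CC$ has bounded
vertex integrity. Otherwise it is at least double-exponential.

\item Suppose that $\CC$ has unbounded vertex integrity and that \emph{some}
algorithm solves the problem on $\CC$ with an elementary dependence $f$. Then
our algorithm, which is given no information about $\CC$, has dependence
$2^{(\log f(|\phi|^{O(1)}))^{1+o(1)}}$.
\end{enumerate}

The upper bound is precise enough to recover, up to $k^{o(1)}$ factors in the
exponent, the difference between the $2^{O(k)}$ bound for vertex cover and the
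$2^{O(k^2)}$ bound for vertex integrity (Remark~\ref{rem:vi}). It is less
precise once the grid number exceeds a tower of height $q$. In that range the
power $1+o(1)$ in the third item becomes $2^{q^{O(1)}}$.

The algorithm keeps a few representatives of each logical type, and most of our
effort goes into showing that many types force a large grid. Two requirements
make this delicate. The formulas defining the grid must have length polynomial
in $|\phi|$, no matter how large the structural parameters of the graph are.
Moreover, the grid must lie in a subgraph that is not much larger than the grid
itself, since otherwise it yields no lower bound.

\subparagraph*{Related work} Gajarsk\'y et al.\ \cite{GPSST24} show that
bounded elementary tree rank is sufficient for an elementary dependence, and
that bounded tree rank is necessary. Their theorem does not determine the
height of the tower. One of our lemmas adapts their batched splitter game,
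together with the encoding of numbers by trees from \cite{FG04}.

Closest to our algorithm is that of Dreier, M\"ahlmann and Toru\'nczyk
\cite{DMT26}, whose running time also depends only on the types that are
actually realized. Our local types are a variant of their type trees and of
the local types of \cite{GPPT22}, and Lemma~\ref{lem:local} is a version of the
locality theorem of \cite{DT26} (see also \cite{GS26}). Polynomial bounds on
the number of types over a parameter set are proved in \cite{PST18} for nowhere
dense classes and in \cite{DMT26} for monadically dependent classes. We follow
\cite{PST18} in using small separators and uniform quasi-wideness \cite{NO11}.
These bounds contain constants that depend on the class and on the formula,
and it is those constants that we need to determine. Definable grids, or
pairing functions, as the obstruction to tameness go back to Baldwin and Shelah
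\cite{BS85}.

\section{Definitions and Preliminaries}

Logarithms are binary. We set $\exp_0(x)=x$, $\exp_{h+1}(x)=2^{\exp_h(x)}$ and
$\tow(h)=\exp_h(1)$. A \emph{colored graph} is a graph with unary predicates,
which may overlap. An instance of \emph{model checking on $\CC$} consists of an
FO sentence $\phi$ and a colored graph whose underlying graph is in $\CC$. The
\emph{vertex integrity} of $G$ is the minimum, over $S\subseteq V(G)$, of $|S|$
plus the order of the largest component of $G-S$.

\begin{defi}
A colored graph $H$ \emph{carries an $N$-grid} if there are distinct vertices
$x_{ij}$, for $i,j\in[N]$, and FO formulas $\row(x,y)$, $\col(x,y)$ such that
\[
H\models\row(x_{ij},x_{i'j'})\iff i=i',\qquad
H\models\col(x_{ij},x_{i'j'})\iff j=j'.
\]
The \emph{grid number} $g_p(G)$ is the largest $N$ such that some subgraph of
$G$ with at most $N^p$ vertices, suitably colored, carries an $N$-grid with
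formulas of length at most $p$. If there is no such $N\ge4$, we set $g_p(G)=4$.
We let $g_p(\CC)=\sup_{G\in\CC}g_p(G)$.
\end{defi}

Subgraphs need not be induced, and $g_p(G)$ does not depend on the colors of
$G$. It is non-decreasing in $p$.

We use a standard device to keep formulas short. A conjunction
$\psi(\bar x)\land\psi(\bar y)$ can be written as
$\forall\bar z\,((\bar z=\bar x\lor\bar z=\bar y)\to\psi(\bar z))$, with one
occurrence of $\psi$. In particular, reachability in at most $2^i$ steps of a
relation $\psi$ is expressed by a formula of length $O(|\psi|+i)$.

\subparagraph*{Sparse graphs} A \emph{depth-$R$ minor} is a minor whose branch
sets have radius at most $R$. Given an order on $V(H)$, the set $\WR_R[v]$
contains every $u$ that is the smallest vertex of some $v$--$u$ walk of length
at most $R$. We write $\wcol_R$ for the largest size of such a set under this
order. We need three known results.

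\begin{fact}[\cite{Dvorak13,GKRSS18}]\label{fact:wcol}
Given $H$ and $R\ge1$, one can compute in polynomial time an order with
$\wcol_R\le(2RD)^{O(R^2)}$, where $D\ge1$ is any upper bound on $|E(F)|/|V(F)|$
over the depth-$R$ minors $F$ of $H$.
\end{fact}

This combines the bound $O(RD^3)$ on the $R$-admissibility from \cite{GKRSS18}
with the greedy approximation of admissibility, and the bound on $\wcol_R$ in
terms of admissibility, from \cite{Dvorak13}.

\begin{fact}[\cite{AKS03}, see also \cite{FS11}]\label{fact:aks}
There is an integer $C_0$ such that, for all $a,t\ge2$, every graph on at least
$(at)^{C_0}$ vertices has an independent set of size $a$ or contains the
$1$-subdivision of $K_t$.
\end{fact}

Indeed, a graph with $m$ vertices and $\eta m^2$ edges contains the
$1$-subdivision of a clique of order $\Omega(\eta^{3/2}\sqrt m)$, and Tur\'an's
theorem gives $\eta\ge1/(4a)$ if there is no such independent set.

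\begin{fact}[\cite{Bollobas65}]\label{fact:bol}
Every family $\mathcal P$ of sets of size at most $r$ has a subfamily
$\mathcal P'$ of size at most $\binom{r+w}{r}\le(w+1)^r$ such that any set of
size at most $w$ that meets all members of $\mathcal P'$ meets all members of
$\mathcal P$.
\end{fact}

\subparagraph*{Local types} Fix a colored graph $G$ and an integer $q\ge2$. Let
$r_j=6^{(q^2+1)j}$ and $\rho=r_q=2^{O(q^3)}$. For $S\subseteq V(G)$, we write
$\dist_S$ for the distance after deleting all edges incident with $S$. The
\emph{$S$-label} of a vertex $u\in S$ is $u$ itself. The $S$-label of
$u\notin S$ consists of its colors and of all pairs $(s,i)$, with $s\in S$ and
$i\le\rho$, such that $i$ is the length of a shortest $u$--$s$ path that has no
other vertex in $S$.

\begin{defi}
Let $\bar a=(a_1,\dots,a_k)$ with $k+j\le q+1$. The \emph{local type}
$\ltp^S_j(\bar a)$ records the $S$-label of each $a_i$, those distances
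$\dist_S(a_i,a_{i'})$ that are at most $r_j$, and, if $j>0$, for each $i\in[k]$
the set
\[
\{\ltp^S_{j-1}(\bar ac) : \dist_S(a_i,c)\le r_j/2\}.
\]
We write $\bar a\equiv^S_j\bar b$ if $\ltp^S_j(\bar a)=\ltp^S_j(\bar b)$. We
denote by $T(s)$ the maximum, over all $S$ with $|S|\le s$, of the number of
$\equiv^S_q$-classes of vertices.
\end{defi}

\begin{obs}\label{obs:via}
Let $S'\subseteq S$, and let $\via(u,v)$ be the length of a shortest $u$--$v$
walk that meets $S$ and uses no edge incident with $S'$. Then
$\dist_{S'}=\min(\dist_S,\via)$. The $S$-labels of $u$ and $v$ determine
$\min(\via(u,v),\rho+1)$, and the $S$-label of a vertex determines its
$S'$-label.
\end{obs}

To see this, cut a walk at its first and last vertices in $S$. The outer parts
are described by the labels, and the middle part depends only on its ends.

\begin{lem}\label{lem:local}
Suppose that $\bar a\equiv^S_j\bar b$. Then, whenever the types involved are
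defined:
\begin{enumerate}
\item[(a)] the equivalence also holds for corresponding subtuples, in any
order, and for all smaller $j$;
\item[(b)] if $\bar c\equiv^S_j\bar d$ and both $\dist_S(\bar a,\bar c)$ and
$\dist_S(\bar b,\bar d)$ exceed $r_j$, then
$\bar a\bar c\equiv^S_j\bar b\bar d$;
\item[(c)] if $j\ge1$, then for every vertex $c$ there is a vertex $d$ with
$\bar ac\equiv^S_{j-1}\bar bd$;
\item[(d)] $\bar a\equiv^{S'}_j\bar b$ for every $S'\subseteq S$;
\item[(e)] $\bar a$ and $\bar b$ satisfy in $G$ the same formulas of quantifier
rank at most $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The claim on subtuples follows by induction on $j$. To lower the rank,
extend $\bar a$ by $a_1$, take a matching extension of $\bar b$, and drop the
last entry.

(b) We use induction on $j$. Labels and distances clearly agree. A vertex $e$
within distance $r_j/2$ of $a_i$ is matched by some $e'$ within $r_j/2$ of
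$b_i$, with $\bar ae\equiv^S_{j-1}\bar be'$. These tuples are at distance more
than $r_j/2\ge r_{j-1}$ from $\bar c$ and $\bar d$ respectively, so (a) and the
inductive hypothesis apply. The other cases are symmetric.

(c) We may assume that $\dist_S(\bar a,c)>r_j/2$. Let $r=r_{j-1}$ and let $X$
be the $\equiv^S_{j-1}$-class of $c$. If some $d\in X$ has
$\dist_S(\bar b,d)>r$, then we are done by (a) and (b). Suppose there is no
such $d$. Let $I=\{i:\dist_S(b_i,X)\le r\}$. Since $\bar a\equiv^S_j\bar b$, we
also have $I=\{i:\dist_S(a_i,X)\le r\}$.

The tuple $\bar b$ has fewer than $q^2$ pairs of entries. Hence, for some
$D=6^tr$ with $0\le t<q^2$, no distance between entries lies in $(D,6D]$. Note
that $10D\le r_j$. Let $J\subseteq I$ be maximal such that the $b_i$, $i\in J$,
are pairwise at distance more than $D$. Then $X$ is covered by the $|J|$ balls
of radius $2D$ around these vertices. On the other hand, the $a_i$, $i\in J$,
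are pairwise at distance more than $6D$. Choose a vertex of $X$ within distance
$r$ of each of them. Together with $c$, these are $|J|+1$ vertices of $X$ at
pairwise distance more than $4D$, a contradiction.

(d) We use induction on $j$. Labels and distances agree by
Observation~\ref{obs:via}. Let $\dist_{S'}(a_i,c)\le r_j/2$. It suffices to
find $d$ with $\dist_{S'}(b_i,d)\le r_j/2$ and $\bar ac\equiv^S_{j-1}\bar bd$.
If $\dist_S(a_i,c)\le r_j/2$, then $d$ exists by definition. Otherwise
$\via(a_i,c)\le r_j/2$. The vertex $d$ given by (c) has the same $S$-label as
$c$, so $\via(b_i,d)=\via(a_i,c)$.

(e) A local type determines all atomic formulas, and (c) is the back-and-forth
property.
\end{proof}

We say that $Z$ \emph{separates} a vertex $x$ from $S$ if $Z$ meets every path
of length at most $2\rho$ from $x$ to $S$, including a path of length zero. It
separates a set if it separates each of its vertices.

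\begin{lem}\label{lem:sep}
The vertices that $Z$ separates from $S$ lie in at most $T(|Z|)$ classes of
$\equiv^S_q$.
\end{lem}

\begin{proof}
Let $x\equiv^Z_qy$ be two distinct such vertices. Then $x,y\notin Z$. Every
vertex that occurs in the recursive definition of $\ltp^Z_q(x)$ is within
distance $\rho$ of $x$ in $G-Z$, and the recorded paths have length at most
$\rho$. The ball of radius $2\rho$ around $x$ in $G-Z$ avoids $S$, so
$\ltp^Z_q(x)=\ltp^{Z\cup S}_q(x)$. The same holds for $y$, and
Lemma~\ref{lem:local}(d) gives $x\equiv^S_qy$.
\end{proof}

\section{An Algorithm for FO Model-Checking Parameterized by the Grid Number}

This section is devoted to the following theorem.

\begin{thm}\label{thm:alg}
There are a polynomial $p(\cdot)$ and an algorithm which, given a colored graph
$G$ on $n$ vertices, an FO sentence $\phi$ and an integer $q\ge|\phi|$, decides
whether $G\models\phi$. Writing $p=p(q)$ and $g=g_p(G)$, its running time is at
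most
\begin{enumerate}
\item[(i)] $2^{2^p(\log g)^{1+1/q}}\cdot n^{O(1)}$ if $g\le\tow(q)$;
\item[(ii)] $2^{(\log g)^{2^p}}\cdot n^{O(1)}$ in all cases.
\end{enumerate}
The exponent of $n$ is an absolute constant.
\end{thm}

We first give an algorithm whose cost is controlled by $T(w)$, where $w$ is a
weak coloring number (Lemma~\ref{lem:alg}). We then bound $T$ in three steps.
The main one shows that few vertices with \emph{disjoint} neighborhoods can
have distinct types (Lemma~\ref{lem:scattered}). The second finds many disjoint
neighborhoods in any large set of vertices (Lemma~\ref{lem:wide}). These two
steps bound $T(s)$ for small $s$. Since $w$ may be a small power of $n$, a
third step reduces large parameter sets to small ones (Lemma~\ref{lem:large}).

We fix $G$ and $q$, and discard the colors that do not occur in $\phi$. The
notation $\poly(q)$ hides a polynomial that depends neither on $G$ nor on $p$.
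At several points we will construct an $N$-grid, for some $N>g$, with formulas
of length $\poly(q)$ in a subgraph with $N^{\poly(q)}$ vertices. We choose
$p(\cdot)$ larger than all these polynomials, so that each such construction is
a contradiction. We call its outcome a \emph{forbidden grid}.

\subparagraph*{The algorithm} We process the vertices from last to first, and
store near each one a few vertices of every local type.

\begin{lem}\label{lem:alg}
Given an order of $V(G)$ with $\wcol_{6\rho}\le w$, we can decide whether
$G\models\phi$ in time $(q\cdot w\cdot T(w))^{O(q)}n^{O(1)}$.
\end{lem}

\begin{proof}
Let the order be $v_1,\dots,v_n$ and let $S_m=\{v_1,\dots,v_m\}$. Let
$B_0=V(G)$, and for $m\ge1$ let $B_m$ be the ball of radius $4\rho$ around
$v_m$ in $G-S_{m-1}$. On a path of length at most $2\rho$ from $B_m$ to $S_m$,
the first vertex in $S_m$ belongs to $\WR_{6\rho}[v_m]$. By
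Lemma~\ref{lem:sep}, $B_m$ splits into at most $T(w)$ classes of
$\equiv^{S_m}_q$, and this is also true for $m=0$. From each of these classes
we greedily select vertices at pairwise $\dist_{S_m}$ more than $2\rho$, until
we have $q+1$ of them or no more can be added. Let $U_m$ be the set of selected
vertices, so that $|U_m|\le(q+1)T(w)$.

For a tuple $\bar a$, let $W_i(\bar a)$ consist of the entries of $\bar a$ and
of all sets $U_m$ such that $m>i$ and $v_m\in\WR_{4\rho}[a]$ for some entry
$a$. We claim the following, for $|\bar a|+j\le q$.

\begin{quote}
If $\dist_{S_i}(\bar a,c)\le4\rho$, then some $c'\in W_i(\bar a)$ satisfies
$\bar ac\equiv^{S_i}_j\bar ac'$, and $\dist_{S_i}(a,c')=\dist_{S_i}(a,c)$ for
every entry $a$ with $\dist_{S_i}(a,c)\le\rho$. If
$\dist_\emptyset(\bar a,c)>4\rho$, then some $c'\in U_0$ satisfies
$\bar ac\equiv^\emptyset_j\bar ac'$.
\end{quote}

We may assume that $c$ is not an entry of $\bar a$. Let $m$ be least such that
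$\dist_{S_m}(\bar a,c)>4\rho$. In the second case $m=0$. In the first case
$m>i$, and $v_m$ lies on a path of length at most $4\rho$ in $G-S_{m-1}$ from
an entry of $\bar a$ to $c$, so $U_m\subseteq W_i(\bar a)$. In both cases
$c\in B_m$.

Some selected vertex $c'\equiv^{S_m}_qc$ has $\dist_{S_m}(\bar a,c')>\rho$.
Indeed, if $q+1$ vertices were selected from the class of $c$, then each entry
of $\bar a$ is within distance $\rho$ of at most one of them. Otherwise, one of
them is within distance $2\rho$ of $c$. The required equivalence now follows
from Lemma~\ref{lem:local}(a), (b) and (d). The statement on distances follows
from Observation~\ref{obs:via}, since $c$ and $c'$ have the same $S_m$-label.
This proves the claim.

We compute $U_n,U_{n-1},\dots,U_0$ in this order. For $U_i$ we need the types
$\ltp^{S_i}_q(x)$ with $x\in B_i$. By the claim, we obtain them from the
recursive definition if we only try extensions of $\bar a$ by vertices of
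$W_i(\bar a)$, which are already known. Finally, we evaluate $\phi$
recursively, letting each quantifier range over $W_0(\bar a)\cup U_0$, where
$\bar a$ is the current assignment. This is correct by the claim and
Lemma~\ref{lem:local}(e). Every recursion has depth at most $q$ and branching
$O(q^2wT(w))$.
\end{proof}

\subparagraph*{Shallow minors} Next, we show that a small grid number makes a
graph sparse.

\begin{lem}\label{lem:minor}
Let $R\ge2$. Suppose that the $1$-subdivision of $K_{N,N}$ is a depth-$R$ minor
of a graph $\Gamma$; this holds, in particular, if $K_{3N^2}$ is one. Then a
colored subgraph of $\Gamma$ with $O(RN^2)$ vertices and edges carries an
$N$-grid with formulas of length $O(\log R)$.
\end{lem}

\begin{proof}
Keep one edge for each of the $2N^2$ adjacencies between branch sets, and short
paths from its ends to the centers of their branch sets. Use three colors to
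mark the branch sets of the left side, of the right side, and of the
subdivision vertices. The $x_{ij}$ are the centers of the branch sets of the
third kind. Two of them are in the same row if and only if they are connected
avoiding the right side, in which case a path of length $4R+2$ suffices.
Columns are symmetric.
\end{proof}

Statements like the next one are well known for fixed $t$ (see \cite{NO11}). We
need a polynomial dependence on $t$, so we give a proof. The choice of the
subgraph follows Tomon \cite{Tomon24}.

\begin{lem}\label{lem:dense}
There is a constant $C_1$ such that, for all integers $k,t\ge2$, every graph
$\Gamma$ with more than $(2^kt)^{C_1}|V(\Gamma)|^{1+1/k}$ edges has $K_t$ as a
depth-$C_1k^2$ minor.
\end{lem}

\begin{proof}
Let $\varepsilon=1/k$. Take a subgraph $H$ maximizing
$\mu=|E(H)|/|V(H)|^{1+\varepsilon}$, and let $\nu=|V(H)|$. By maximality, every
$X\subseteq V(H)$ is incident with at least $\mu\nu^\varepsilon|X|$ edges of
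$H$.

Let $F\subseteq V(H)$ have size at most $\mu\nu^\varepsilon/2$. For a nonempty
$X\subseteq V(H)\setminus F$, let $X^+$ be its closed neighborhood in $H-F$.
Then $X^+$ spans at least $\mu\nu^\varepsilon|X|/2$ edges, so
$|X^+|^{1+\varepsilon}\ge\nu^\varepsilon|X|/2$. Writing $L(X)=\log(\nu/|X|)$,
this says that $L(X^+)-k\le(L(X)-k)/(1+\varepsilon)$. Let
$\delta=\varepsilon/(2C_0)$. It follows that, for some $R=O(k^2)$, every ball
of radius $R$ in $H-F$ has at least $\nu/(2^k\nu^\delta)$ vertices. Hence, among
any $a=\lfloor2^k\nu^\delta\rfloor+1$ vertices of $H-F$, two are at distance at
most $2R$ in $H-F$.

Let $m=(at)^{C_0}$. If $C_1$ is large enough, then
$2Rm^2\le\mu\nu^\varepsilon/2\le\nu$. Choose a set $W$ of $m$ vertices. Take a
maximal family of internally disjoint paths of length at most $2R$ that join
distinct pairs of $W$ and have no internal vertex in $W$. The joined pairs form
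a graph $J$ on $W$. Suppose that $J$ has an independent set $I$ of size $a$.
Let $F$ consist of $W\setminus I$ and all internal vertices of the paths. Then
a shortest path in $H-F$ between a closest pair of $I$ extends the family,
which is impossible. By Fact~\ref{fact:aks}, $J$ contains the $1$-subdivision
of $K_t$. Thus $H$ contains a subdivision of $K_t$ with paths of length at most
$4R$.
\end{proof}

\begin{lem}\label{lem:wcol}
There is $\kappa=2^{\poly(q)}$ such that, for every subgraph $H$ of $G$, the
algorithm of Fact~\ref{fact:wcol} finds an order with
$\wcol_{6\rho}\le|V(H)|^{1/(60\rho)}g^\kappa$.
\end{lem}

\begin{proof}
Let $t=3(g+1)^2$, and let $k$ be a sufficiently large constant multiple of
$\rho^3$. By Lemma~\ref{lem:minor}, a $K_t$ minor of depth $O(\rho k^2)$ in $G$
would give a forbidden grid. By Lemma~\ref{lem:dense}, all depth-$6\rho$ minors
of $H$ therefore have edge density at most $(2^kt)^{C_1}|V(H)|^{1/k}$. Now
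apply Fact~\ref{fact:wcol}.
\end{proof}

\subparagraph*{Types of disjoint neighborhoods} A type is a set of types of
lower rank, so in principle their number grows exponentially with each
quantifier. The next lemma shows that this does not happen if the sets can be
compared by short formulas.

Let $N=2^\beta>g$, with $\beta$ an integer. Suppose we have a list of
\emph{objects}, each of which \emph{holds} some subsets of a ground set
$\Omega$. In the \emph{claiming process}, each object in turn claims a smallest
set that has size at most $8\beta$, is contained in a set it holds, and has not
been claimed yet. If there is no such set, it claims nothing. The family
$\Delta$ of claimed sets is closed under taking subsets, and distinct members
of $\Delta$ have distinct \emph{owners}. (The process plays the role of
down-shifting in proofs of the Sauer--Shelah lemma.)

We call $\Delta$ \emph{$L$-readable} if the following holds for every partition
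$\Omega=\Omega'\cup\Omega''$ and every $\mathcal D\subseteq\Delta$. There is a
colored subgraph of $G$ with at most $(|\mathcal D|+1)N^L$ vertices, containing
distinct vertices $y_\sigma$ for $\sigma\in\mathcal D$, in which two formulas
of length at most $L$ express, on pairs $(y_\sigma,y_\tau)$, that
$\sigma\cap\Omega'=\tau\cap\Omega'$ and that
$\sigma\cap\Omega''=\tau\cap\Omega''$.

\begin{lem}\label{lem:sets}
Let $L,k\le\poly(q)$ with $2\le k\le\beta$, and suppose that $\Delta$ is
$L$-readable. Then every set held by an object that is not an owner belongs to
$\Delta$ and has size less than $8\beta$. Moreover,
\[
\log(|\Delta|+1)\le(16\beta)^{2/k}\bigl(\log(|\Omega|+1)+O(k\beta)\bigr).
\]
\end{lem}

\begin{proof}
For a partition $\Omega=\Omega'\cup\Omega''$, define a bipartite graph
$\Gamma$. Its left vertices are the nonempty members of $\Delta$ contained in
$\Omega'$, and its right vertices are those contained in $\Omega''$. A left
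vertex $\sigma'$ is adjacent to a right vertex $\sigma''$ if
$\sigma'\cup\sigma''\in\Delta$, and we identify the edge with this union.

Let $t=3N^2$. We claim that $K_t$ is not a depth-$C_1k^2$ minor of $\Gamma$.
Otherwise, Lemma~\ref{lem:minor} gives a colored subgraph $\Gamma'$ with
$O(k^2N^2)$ vertices and edges that carries an $N$-grid. Apply readability to
the family $\mathcal D$ of all vertices and edges of $\Gamma'$. Color each
$y_\sigma$ to indicate whether $\sigma$ is a left vertex, a right vertex or an
edge, and copy the colors of $\Gamma'$. A left and a right vertex are adjacent
in $\Gamma'$ if and only if some edge in $\mathcal D$ agrees with the first on
$\Omega'$ and with the second on $\Omega''$. Substituting this definition of
$\Gamma'$ into the grid formulas gives a forbidden grid.

Every member of $\Delta$ has size less than $4\beta+4\le8\beta$. Indeed, if we
split a set of size $4\beta+4$ evenly, then its subsets form in $\Gamma$ a
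complete bipartite graph with sides of size $4N^2-1\ge t$, which has $K_t$ as a
depth-$1$ minor. If a set is held by a non-owner, then all of its subsets of
size at most $8\beta$ are in $\Delta$. This gives the first assertion.

Let $a_j$ be the number of members of $\Delta$ of size at most $j$, so that
$a_1\le|\Omega|+1$. A random partition splits a member of size $i$ into parts
of sizes $\lfloor i/2\rfloor$ and $\lceil i/2\rceil$ with probability at least
$1/(i+1)\ge1/(8\beta)$. Hence, for some partition, the at most $a_j$ vertices
of $\Gamma$ of size at most $j$ span at least $(a_{2j}-a_1)/(8\beta)$ edges. By
Lemma~\ref{lem:dense} and $k\le\beta$, there is a constant $C$ with
$a_{2j}\le2^{C\beta}a_j^{1+1/k}$. Equivalently,
\[
\log a_{2j}+Ck\beta\le(1+1/k)(\log a_j+Ck\beta).
\]
After at most $\log(16\beta)$ doublings we have counted all of $\Delta$, and
$(1+1/k)^{\log(16\beta)}\le(16\beta)^{2/k}$.
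\end{proof}

In what follows, let $\ell=q+\lceil\log\rho\rceil+1=O(q^3)$.

\begin{lem}\label{lem:scattered}
Let $N=2^\beta>g$ with $\beta\ge2^{2\ell+6}$, and let $|S|\le N$. Suppose that
$x_1,\dots,x_M\notin S$ lie in distinct classes of $\equiv^S_q$, and that their
balls of radius $2\rho$ in $G-S$ are pairwise disjoint. Then
$\log M\le\poly(q)\cdot\beta^{1+1/q}$.
\end{lem}

\begin{proof}
We call the $M$ balls \emph{regions}. For $0\le j\le\ell$ and a tuple $\bar a$
of length $\ell+1-j$ in a region $R$, we define $\tp_j(\bar a)$ as follows. The
type $\tp_0(\bar a)$ records the equalities and adjacencies between the
entries, their colors, and their neighborhoods in $S$. For $j>0$, we let
$\tp_j(\bar a)=\{\tp_{j-1}(\bar ac):c\in R\}$.

These are the usual rank-$j$ types of $G[R]$, equipped with one predicate for
the neighborhood of each vertex of $S$. In this structure, labels and distances
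up to $\rho$ are expressed with quantifier rank $\lceil\log\rho\rceil+1$.
Hence $\tp_\ell(x_i)$ determines $\ltp^S_q(x_i)$, and the types $\tp_\ell(x_i)$
are distinct. We count them by applying Lemma~\ref{lem:sets} a total of
$\ell+1$ times, with $k=2q(\ell+1)\le\beta$.

\emph{Rank zero.} Let the objects be the vertices outside $S$, each holding its
neighborhood in $\Omega=S$. The claimed family $\Delta$ is $O(1)$-readable: let
$y_\sigma$ be the owner of $\sigma$, keep only its edges to $\sigma$, and color
$\Omega'$ and $\Omega''$. The vertices outside $S$ thus have at most
$2|\Delta|$ distinct neighborhoods in $S$. It follows that the set $\Omega_0$
of all types of rank zero satisfies
\[
\log(|\Omega_0|+1)\le\poly(q)\cdot(16\beta)^{2/k}\beta.
\]

\emph{Rank $j\ge1$.} We discard some regions at each step. Before step $j$, we
maintain that in the remaining regions all types of rank $j-1$ belong to a set
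$\Omega_{j-1}$, and all types of ranks $1,\dots,j-1$ are sets of size less than
$8\beta$. Let the objects be the remaining regions, each holding its types of
rank $j$, which are subsets of $\Omega_{j-1}$. Let $\Omega_j$ be the claimed
family. We show that it is $\poly(q)$-readable. Once this is done we discard
the owners, and Lemma~\ref{lem:sets} restores the invariant.

Fix a partition $\Omega_{j-1}=\Omega'\cup\Omega''$ and a family
$\mathcal D\subseteq\Omega_j$. Let $\sigma\in\mathcal D$ be owned by the region
$R$, with $\sigma\subseteq\tp_j(\bar a)$. We choose sets
$W_1,\dots,W_j\subseteq R$. The set $W_1$ contains, for each $\theta\in\sigma$,
one vertex $c$ with $\tp_{j-1}(\bar ac)=\theta$. For $1\le i<j$, the set
$W_{i+1}$ contains, for each $\bar w\in W_1\times\dots\times W_i$ and each
$\theta\in\tp_{j-i}(\bar a\bar w)$, one vertex $c$ with
$\tp_{j-i-1}(\bar a\bar wc)=\theta$. By the invariant,
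$|W_{i+1}|\le8\beta\,|W_1|\cdots|W_i|$. Hence every $W_i$ has size at most
$(8\beta)^{2^\ell}$, and this is at most $N$ because $\beta\ge2^{2\ell+6}$.

The \emph{piece} of $\sigma$ consists of $\bar a$, the sets $W_i$, and shortest
paths in $R$ from these vertices to the center of $R$. We take this center as
$y_\sigma$. Let $H$ be the subgraph induced by $S$ and all pieces, with the
edges between different pieces removed. It has at most
$(|\mathcal D|+1)N^{\poly(q)}$ vertices. Besides the original colors, we use
colors that mark $S$ and, in all pieces simultaneously, each position of
$\bar a$, each set $W_i$, and the parts $W_1'$ and $W_1''$ of $W_1$ that
correspond to $\Omega'$ and $\Omega''$. The pieces are the components of $H-S$
and have diameter at most $4\rho$, so a short formula expresses that two
vertices are in the same piece.

For $0\le i<j$, we define a formula $\mathrm{eq}_i(\bar x,\bar y)$ that
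expresses equality of $\tp_i$ for tuples of the form $\bar a\bar w$ with
$\bar w\in W_1\times\dots\times W_{j-i}$. The formula $\mathrm{eq}_0$ compares
the atomic data, using a universal quantifier over $S$ for the neighborhoods.
For $i>0$, the formula $\mathrm{eq}_i$ says that for every $u\in W_{j-i+1}$ in
the piece of $\bar x$ there is $v\in W_{j-i+1}$ in the piece of $\bar y$ with
$\mathrm{eq}_{i-1}(\bar xu,\bar yv)$, and vice versa. This is correct because
$W_{j-i+1}$ realizes every member of the type of such a tuple. We write the two
directions with a single occurrence of $\mathrm{eq}_{i-1}$, so all these
formulas have length $\poly(q)$.

Finally, $\sigma\cap\Omega'=\tau\cap\Omega'$ is expressed by the same
back-and-forth condition for $\mathrm{eq}_{j-1}$, applied to the marked tuples
of the two pieces, with $u$ and $v$ ranging over $W_1'$. The case of $\Omega''$
is symmetric. This proves readability.

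\emph{Counting.} Iterating the bound of Lemma~\ref{lem:sets} gives, for every
$j\le\ell$,
\[
\log(|\Omega_j|+1)\le\poly(q)\cdot(16\beta)^{2(\ell+1)/k}\beta
\le\poly(q)\cdot\beta^{1+1/q}.
\]
We have discarded $|\Omega_1|+\dots+|\Omega_\ell|$ regions. The centers of the
remaining ones have distinct types in $\Omega_\ell$, so the lemma follows.
\end{proof}

\subparagraph*{Finding disjoint neighborhoods} We now prove a form of uniform
quasi-wideness with bounds in terms of $g$. This is the only place where the
two cases of Theorem~\ref{thm:alg} differ.

\begin{lem}\label{lem:wide}
Let $N=2^\beta$ be the least power of two above $g$. There is a number $L$,
with $L\le\poly(q)$ if $g\le\tow(q)$ and $L\le(O(\beta))^{2\rho}$ in general,
such that the following holds for every integer $D\ge N$. If $A\subseteq V(G)$
and $|A|\ge D^L$, then there are a set $S'$ of size at most $N^{\poly(q)}$ and
$D$ vertices of $A\setminus S'$ whose balls of radius $2\rho$ in $G-S'$ are
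pairwise disjoint.
\end{lem}

\begin{proof}
Let $r=2\rho$.

\emph{The case $g\le\tow(q)$.} Let $d=q+1$, so that $N\le\tow(d)$, and let
$R=2r(d+1)$. A \emph{$0$-cluster} is a single vertex. An
\emph{$(i+1)$-cluster} is the union of $N$ disjoint $i$-clusters and of paths
of length at most $R$ from one common vertex to each of them. The paths may
intersect each other and the clusters. An $i$-cluster has at most $(N(R+2))^i$
vertices.

We first show that $G$ does not contain $N^2$ disjoint $(d+1)$-clusters.
Suppose it does. We give each cluster a spanning tree that contains the trees
of its subclusters, by contracting the latter and running breadth-first search
from the common vertex. The new edges in an $i$-cluster get \emph{level} $i$.
The tree of a $(d+1)$-cluster has diameter at most $(2R+1)^{d+1}=2^{\poly(q)}$.
Keep only these $N^2$ trees and root them. Color each vertex by its depth
modulo $3$ and by the level of the edge to its parent. The $i$-cluster
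containing a vertex is its component with respect to edges of level at most
$i$, so it is defined by a formula of length $\poly(q)$.

To \emph{write} a number $0\le a<\min(N,\tow(i))$ in an $i$-cluster, we give
one of its vertices a color $P_i$ and, if $i>0$, write the positions of the
ones in the binary expansion of $a$ in distinct subclusters. Two numbers are
equal if and only if every position written for either of them is also written
for the other. As in the previous proof, this gives a formula of length
$\poly(q)$ that tests equality. Index the $(d+1)$-clusters by pairs $(a,a')$ of
numbers less than $N$, and write $a$ and $a'$ in two of their subclusters,
distinguished by colors. This is a forbidden grid.

We now build $S'$. Initially it is the union of a maximal family of disjoint
$(d+1)$-clusters. For $i=d+1,d,\dots,0$, we maintain sets $A_i\subseteq
A\setminus S'$ and $X_i\subseteq V(G)\setminus S'$ such that $G[X_i]$ contains
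no $i$-cluster, and $X_i$ contains the ball of radius $2ri$ in $G-S'$ around
every vertex of $A_i$. We start with $A_{d+1}=A\setminus S'$ and
$X_{d+1}=V(G)\setminus S'$.

Let $i\ge1$. If $D$ vertices of $A_i$ have disjoint balls of radius $r$ in
$G-S'$, we are done. Otherwise, some $x\in A_i$ has at least $|A_i|/D$ vertices
of $A_i$ within distance $2r$. Let $Y\subseteq X_i$ be the ball of radius $2ri$
around $x$. Then $G[Y]$ has fewer than $N$ disjoint $(i-1)$-clusters, and we
add a maximal family of them to $S'$. Let $X_{i-1}=Y\setminus S'$, and let
$A_{i-1}$ consist of the vertices of $A_i$ that were within distance $2r$ of
$x$ and have not been added to $S'$. This preserves the invariant.

The size of $S'$ never exceeds some $s=N^{\poly(q)}$, and
$|A_{i-1}|\ge|A_i|/D-s$. If $|A|\ge(2D)^{d+2}s$ and we never stop, then $A_0$
is nonempty. This is impossible, as $A_0\subseteq X_0$ and $X_0$ contains no
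$0$-cluster.

\emph{The general case.} We increase the radius one unit at a time. It suffices
to prove the following, for a constant $C$, every $i<r$ and every $D\ge N$: if
$|A|\ge D^{C\beta}$ and the $i$-balls in $G-S'$ around the vertices of $A$ are
disjoint, then after adding at most $2\beta$ vertices to $S'$, some $D$
vertices of $A\setminus S'$ have disjoint $(i+1)$-balls.

Let $m=(2ND)^{C_0}$ and $E=2m^3$, and choose $C$ so that
$|A|\ge(2E)^{2\beta+1}$. As long as some vertex $v$ lies in the $(i+1)$-balls
of at least $|A|/E$ members of $A$, we add $v$ to $S'$ and keep only these
members, except for the one whose $i$-ball contains $v$, if any. Each round
divides $|A|$ by at most $2E$. The $i$-balls of the surviving members do not
change, and each of them contains a neighbor of $v$.

Suppose that we complete $2\beta$ rounds. Then there are $N^2$ disjoint
$i$-balls, each adjacent to the same $2\beta$ deleted vertices. Index the balls
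by the subsets of these vertices. In each ball, keep only the center and short
paths from it to the vertices of its subset. Say that two centers are in the
same row if they reach, inside their balls, the same vertices among the first
$\beta$ deleted ones. Define columns using the last $\beta$. This is a
forbidden grid.

So the process stops earlier, and then every vertex lies in fewer than $|A|/E$
of the $(i+1)$-balls. For each pair $x,y\in A$ whose $(i+1)$-balls intersect,
fix a common vertex $v_{xy}$. Sample $m$ members of $A$ independently and
uniformly. With probability at least $1-(m^2+m^3)/(2E)>0$, they are distinct
and no $v_{xy}$ of a sampled pair lies in the $(i+1)$-ball of a third sampled
member. In that case the intersection graph of the sampled $(i+1)$-balls is a
depth-$r$ minor of $G$: the branch sets are the $i$-balls, and each $v_{xy}$
outside them is added to the branch set of $x$. By Lemma~\ref{lem:minor}, this
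graph does not contain the $1$-subdivision of $K_{2N}$. By
Fact~\ref{fact:aks}, it has an independent set of size $D$.
\end{proof}

\subparagraph*{Large parameter sets} Let $s_0=(4g^\kappa)^{12\rho}$, where
$\kappa$ is an integer as in Lemma~\ref{lem:wcol}.

\begin{lem}\label{lem:large}
For all $s\ge1$ we have $T(s)\le s^4\cdot T(s_0)$.
\end{lem}

\begin{proof}
By induction, it suffices to show that $T(s)\le s^2T(\sqrt s)$ for integers
$s>s_0$. Let $|S|\le s$, and let $A$ contain one vertex from each class of
$\equiv^S_q$. Set $w=\lfloor s^{1/(6\rho)}\rfloor-1$. Call a path
\emph{short} if it has length at most $2\rho$, and call a set \emph{separable}
if some set of at most $w$ vertices separates it from $S$. When applied to the
vertex sets of short paths, Fact~\ref{fact:bol} returns at most
$(w+1)^{3\rho}\le\sqrt s$ of them.

We first show that every $A_0\subseteq A$ of size at most $s^3$ is a union of
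at most $s^{3/2}$ separable sets. For each $x\in A_0$, let $\mathcal P_x$ be
obtained by applying Fact~\ref{fact:bol} to the short paths from $x$ to $S$.
Let $H$ be the union of $A_0$, $S$ and all these paths. It has at most $s^5$
vertices, so by Lemma~\ref{lem:wcol} it has an order with
$\wcol_{6\rho}\le s^{1/(12\rho)}g^\kappa\le w$.

If $\mathcal P_x$ is empty, then $\emptyset$ separates $x$ from $S$. Otherwise,
take the smallest vertex of each path of $\mathcal P_x$, and let $z$ be the
largest of these vertices. Walking from $z$ through $x$ shows that all of them
lie in $\WR_{4\rho}[z]$. This set has size at most $w$ and meets every path of
$\mathcal P_x$, so it separates $x$ from $S$ in $G$. Moreover,
$z\in\WR_{2\rho}[u]$ for some $u\in S$, so there are at most $sw$ choices of
$z$. This gives at most $sw+1\le s^{3/2}$ separable sets.

We pass from $A_0$ to $A$ by sample compression \cite{LW86}. For each separable
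set $B$, fix a set $Z(B)$ of size at most $w$ that separates it. Every
separable set $Y$ has a subset $B$ of size at most $\sqrt s$ such that $Z(B)$
separates all of $Y$: apply Fact~\ref{fact:bol} to all short paths from $Y$ to
$S$, and take the first vertices of the resulting paths. Hence, from any
sequence of $s^3$ members of $A$ we can select at most $s^{3/2}$ separable sets
$B$, each of size at most $\sqrt s$, such that every member of the sequence is
separated by one of the sets $Z(B)$.

Suppose that no $s^{3/2}$ sets of size at most $w$ separate, between them, half
of the members of $A$. Draw the sequence uniformly at random. There are at most
$(s^3+1)^{s^2}$ ways to choose the positions that form the sets $B$. For each
choice, once we condition on these positions, the probability that all other
members are separated is at most $2^{-(s^3-s^2)}$. The product of these two
numbers is less than $1$, which contradicts the previous paragraph. By
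Lemma~\ref{lem:sep}, we conclude that $|A|\le2s^{3/2}T(w)\le s^2T(\sqrt s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first bound $T(s_0)$. Let $|S|\le s_0$, and let $A$ be a set of vertices
outside $S$ in distinct classes of $\equiv^S_q$. Choose an integer
$\beta\ge2^{2\ell+6}$ such that $2^\beta$ exceeds $s_0$ plus the bound on
$|S'|$ in Lemma~\ref{lem:wide}. We can take $\beta\le2^{\poly(q)}\log g$. Let
$D\ge2^\beta$ exceed the bound on $M$ that Lemma~\ref{lem:scattered} gives for
this $\beta$. We can take $\log D\le2^{\poly(q)}(\log g)^{1+1/q}$.

If $|A|\ge D^L$, then Lemma~\ref{lem:wide} gives a set $S'$ and $D$ vertices of
$A$ with disjoint balls of radius $2\rho$ in $G-S'$, and hence in
$G-(S\cup S')$. By Lemma~\ref{lem:local}(d) they lie in distinct classes of
$\equiv^{S\cup S'}_q$, which contradicts Lemma~\ref{lem:scattered}. Therefore
$T(s_0)\le s_0+D^L$.

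The algorithm computes the order of Fact~\ref{fact:wcol} for $R=6\rho$ and runs
Lemma~\ref{lem:alg}. It does not need to know $g$. By Lemma~\ref{lem:wcol} we
can take $w\le n^{1/(60\rho)}g^\kappa$. By Lemma~\ref{lem:large} and
$q\le\rho$, the running time is at most
\[
\bigl(q\,w^5\,T(s_0)\bigr)^{O(q)}n^{O(1)}
\le2^{2^{\poly(q)}\cdot L\cdot(\log g)^{1+1/q}}\cdot n^{O(1)}.
\]
Since $\log g\ge2$, the two bounds on $L$ give (i) and (ii).
\end{proof}

\begin{rem}\label{rem:vi}
If $G$ has vertex integrity at most $k$, then $g_p(G)\le2^{O(k^2+kp)}$. Indeed,
the two grid formulas use at most $2p$ colors, so there are $2^{O(k^2+kp)}$
kinds of components. In a larger grid, two grid vertices are exchanged by an
automorphism that swaps two components and fixes all other vertices. They
differ in their row or their column, which forces $N\le2k$. In the same way,
vertex cover at most $k$ gives $g_p(G)\le2^{O(k+p)}$. For fixed $\phi$, case
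(i) with $q=\log^*k+O(1)$ thus gives running times
$2^{k^{2+o(1)}}n^{O(1)}$ and $2^{k^{1+o(1)}}n^{O(1)}$ respectively, which
nearly match the tight bounds of \cite{LM24,Lampis12}.
\end{rem}

\section{Lower Bounds}

We now show that a large grid number is an obstacle for every algorithm. The
\emph{non-uniform ETH} states that there is $\delta>0$ such that, for all
sufficiently large $m$, every Boolean circuit deciding \textsc{3-Coloring} on
graphs with $m$ vertices has size at least $2^{\delta m}$. By the
sparsification lemma \cite{IPZ01}, it follows from the same statement for
\textsc{3-SAT}. We use circuits because the graphs of an arbitrary class need
not be computable. We assume hardness for all large $m$ because a class may
contain large grids only for a sparse set of values of $p$.

In this section, parameter dependences $f$ are non-decreasing and satisfy
$f(x)\ge2^x$.

\begin{thm}\label{thm:lower}
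Let $\CC$ be a monotone class on which model checking can be solved in time
$f(|\phi|)n^{O(1)}$. If $g_p(\CC)>f(p^6)$ for infinitely many $p$, then the
non-uniform ETH is false.
\end{thm}

\begin{proof}
Take a large such $p$. Since $\CC$ is monotone, there are $N>f(p^6)\ge2^p$ and
a colored graph $H$ from $\CC$, with at most $N^p$ vertices, that carries an
$N$-grid with formulas of length at most $p$. Let $k=p^2$,
$u=\lfloor\frac12\log_3N\rfloor$ and $m=ku$.

We use the standard reduction from \textsc{3-Coloring} to $k$-\textsc{Clique}.
Given a graph on $m$ vertices, we split its vertices into $k$ groups of size
$u$. Let $F$ have one vertex for each group and each assignment of three colors
to that group. Two vertices are adjacent if they belong to different groups and
together properly color the subgraph induced by these groups. Then $F$ has a
$k$-clique if and only if the input is $3$-colorable. As $k3^u\le N$, we may
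assume that $V(F)\subseteq[N]$.

We add two new colors to $H$: the color $P$ marks the vertices $x_{ii}$, and
$Q$ marks the vertices $x_{ij}$ with $ij\in E(F)$. Then $F$ has a $k$-clique if
and only if $H$ satisfies
\[
\exists y_1\cdots\exists y_k\Bigl(\bigwedge_iP(y_i)\land\bigwedge_{i<j}
\exists z\,\bigl(Q(z)\land\row(z,y_i)\land\col(z,y_j)\bigr)\Bigr).
\]
This sentence has length $O(p^5)\le p^6$, so the supposed algorithm decides it
in time $f(p^6)N^{O(p)}=N^{O(p)}$. We hard-wire $H$ and the sentence, and
simulate the reduction and the algorithm by a circuit. Since
$m=\Theta(p^2\log N)$, the circuit has size $N^{O(p)}=2^{O(m/p)}$. This holds
for arbitrarily large $p$, and $m\ge p^2$.
\end{proof}

The next lemma shows that the grid number jumps as soon as vertex integrity is
unbounded.

\begin{lem}\label{lem:jump}
If $\CC$ has unbounded vertex integrity, then $g_p(\CC)\ge\exp_2(\Omega(p))$.
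\end{lem}

\begin{proof}
Let $N=2^{2^j}$ and $m=2^{j+1}$. Take $G\in\CC$ of vertex integrity more than
$m(N^2+1)$, and a maximal family of disjoint connected subgraphs with $m$
vertices each. Deleting them leaves components of order less than $m$, so there
are at least $N^2$ of them. Keep exactly $N^2$, with no edges between them. In
each one, number the vertices in binary using $j+1$ colors, and store a string
of $m$ bits using one more color, so that all $2^m=N^2$ strings occur. Formulas
of length $O(j)$ express that two components store strings with the same first
half, or with the same second half. This gives an $N$-grid on $mN^2\le N^4$
vertices.
\end{proof}

We can now put the upper and lower bounds together.

\begin{thm}\label{thm:class}
Assume the non-uniform ETH, and let $\CC$ be a monotone class.
\begin{enumerate}
\item For every $h\ge1$, model checking on $\CC$ can be solved in time
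$\exp_h(|\phi|^{O(1)})n^{O(1)}$ if and only if $g_p(\CC)\le\exp_h(p^{O(1)})$.
The same holds with $\tow$ in place of $\exp_h$.

\item For $h=1$, these conditions hold if and only if $\CC$ has bounded vertex
integrity. Otherwise, every algorithm has dependence at least
$\exp_2(|\phi|^{\Omega(1)})$.

\item Suppose that $\CC$ has unbounded vertex integrity, and that model
checking on $\CC$ can be solved in time $f(|\phi|)n^{O(1)}$ with $f$ bounded by
an elementary function. Then the algorithm of Theorem~\ref{thm:alg}, with
$q=|\phi|$, runs on $\CC$ in time $2^{(\log f(q^{O(1)}))^{1+2/q}}n^{O(1)}$ for
all sufficiently large $q$.
\end{enumerate}
\end{thm}

\begin{proof}
In the first item, necessity follows from Theorem~\ref{thm:lower}. For
sufficiency with $h\ge2$, note that $g_{p(q)}(\CC)\le\tow(q)$ for all $q$ above
some constant $q_0$. We apply Theorem~\ref{thm:alg}(i) with $q=|\phi|+q_0$, and
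observe that $2^p(\log g)^2\le\exp_{h-1}(q^{O(1)})$. For $\tow$ we apply
Theorem~\ref{thm:alg}(ii).

For $h=1$, the bound on $g_p(\CC)$ and Lemma~\ref{lem:jump} imply that the
vertex integrity is bounded by some constant $k$. For any such class, the
kernel of \cite{LM24} keeps at most $|\phi|$ components of each kind. With
colors there are $2^{O(k^2+k|\phi|)}$ kinds, so brute force on the kernel takes
time $2^{|\phi|^{O(1)}}$. This proves the first item and the equivalence in the
second. The rest of the second item follows from Lemma~\ref{lem:jump} and
Theorem~\ref{thm:lower}.

For the third item, Theorem~\ref{thm:lower} shows that $g_p(\CC)$ is bounded by
an elementary function, so case (i) applies for large $q$. Let $p=p(q)$. By
Lemma~\ref{lem:jump} there is $p'=O(pq)$ with $p'\ge p$ and
$\log g_{p'}(\CC)\ge2^{pq}$. Using Theorem~\ref{thm:lower} again, we obtain
\[
2^p(\log g_p(\CC))^{1+1/q}\le(\log g_{p'}(\CC))^{1+2/q}
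\le\bigl(\log f((p')^6)\bigr)^{1+2/q}.\qedhere
\]
\end{proof}

\section{Conclusions}

On a monotone class, the cost of FO model checking is governed by the size of
the grids that short formulas can define. This fixes the height of the tower
for every such class. Within the elementary range, it fixes the logarithm of
the optimal dependence up to a power $1+o(1)$, if we allow a polynomial change
in the length of the formula.

Several questions remain. Beyond a tower of height $q$ our bounds are further
apart, and we do not know whether Theorem~\ref{thm:alg}(i) holds for all
graphs. The only step that loses more in that range is Lemma~\ref{lem:wide}.
Our lower bound uses colors, and on uncolored graphs the height may be smaller.
Finally, we delete edges in almost every construction. It is natural to ask
whether grids in colored \emph{induced} subgraphs determine the optimal
dependence on all hereditary classes, which would be a fine-grained form of the
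theorem of \cite{DMT26}.

\end{document}
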